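\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\tT}{\tilde{\Theta}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\DeclareMathOperator{\polylog}{polylog}

\title{Minimum Cut with Few Rounds of Cut Queries: Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, how many cut queries a randomized algorithm needs to find a global minimum cut of an $n$-vertex graph in any given number of rounds. This answers a question of Kenneth-Mordoch and Krauthgamer [ESA'25].

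Our main result concerns two rounds in weighted graphs. For $n\le q_1,q_2\le n^2$, a round of $q_1$ queries followed by a round of $q_2$ queries suffices if and only if $q_1q_2\ge n^3$, again up to polylogarithmic factors. In particular, the two-round query complexity is $\tilde\Theta(n^{3/2})$. The algorithm handles arbitrary nonnegative real weights, and the lower bound holds for polynomially bounded integer weights. To complete the picture, we show that $\tilde O(n)$ queries suffice in three rounds for arbitrary weights, and in two rounds for unweighted graphs.
\end{abstract}

\section{Introduction}

The cut function of a graph is the standard example of a symmetric submodular function, and minimizing it through a value oracle is a test case for submodular minimization. Let $G=(V,w)$ be a graph on $n$ vertices with nonnegative weights, and let $w(A,B)$ be the total weight between disjoint sets $A,B\subseteq V$. In the \emph{cut-query model} \cite{RSW18}, an algorithm knows $V$ and learns about $w$ only by evaluating
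\[
  f(S):=w(S,V\setminus S)
\]
on sets $S$ of its choice. Its task is to output $\lambda:=\min\{f(S):\emptyset\ne S\subsetneq V\}$ and a set attaining this value. Only the queries are counted; computation is free.

Randomized algorithms solve this problem with $O(n)$ queries in unweighted (simple) graphs \cite{RSW18,AEG22}, and with $\tO(n)$ queries in weighted graphs \cite{MN20}. Kenneth-Mordoch and Krauthgamer \cite{KK25} studied how far the queries can be parallelized.

\begin{definition}[Rounds]
An \emph{$r$-round algorithm} submits its queries in $r$ batches, and receives the answers to a batch only after submitting all of it. One-round algorithms are also called \emph{non-adaptive}.
\end{definition}

For unweighted graphs, they obtained $\tO(n^{4/3})$ queries in two rounds, and $\tO(rn^{1+1/r}/\delta(G)^{1/r})$ queries in $2r+1$ rounds, where $\delta(G)$ is the minimum degree. For integer weights at most $W$, they obtained $\tO(rn^{1+(1+\log_nW)/r})$ queries in $4r+3$ rounds. The last bound needs at least $11$ rounds to be subquadratic, and an unbounded number of rounds to be near-linear. They left the following question open.

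\begin{question}[\cite{KK25}]\label{q:main}
For each $r$, how many cut queries does an $r$-round algorithm need to find a minimum cut?
\end{question}

\subsection{Main Results}

We answer Question~\ref{q:main} for every $r$. In our bounds, $\tO(\cdot)$ hides only powers of $\log n$; there is no dependence on the weights. The main case is that of two rounds in weighted graphs, where we find the entire tradeoff between the sizes of the two rounds.

\begin{theorem}[Weighted Minimum Cut with $2$ Rounds]\label{thm:two}
For every integer $1\le t\le n$, a minimum cut of an $n$-vertex graph with nonnegative real weights can be found with $\tO(nt)$ cut queries in a first round and $\tO(n^2/t)$ cut queries in a second round. In particular, $\tO(n^{3/2})$ queries suffice in two rounds. The success probability is at least $1-n^{-2}$.
\end{theorem}

Every point on this curve is optimal, even for algorithms that output only the value or only the vertex set.

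\begin{theorem}[Lower Bound for $2$ Rounds]\label{thm:lower}
Consider a two-round algorithm that, on every $n$-vertex graph with integer weights $O(n^5)$, outputs the minimum-cut value with probability at least $2/3$. For every $1\le t\le n$, in the worst case it makes $\Omega(nt/\log n)$ queries in its first round or $\Omega(n^2/(t\log n))$ queries in its second round. In particular, it makes $\Omega(n^{3/2}/\log n)$ queries. The same holds if the algorithm outputs a side of a minimum cut instead of its value.
\end{theorem}

The lower bound disappears if we allow a third round, or if the graph is unweighted.

\begin{theorem}[Weighted Minimum Cut with $3$ Rounds]\label{thm:three}
A minimum cut of an $n$-vertex graph with nonnegative real weights can be found with $\tO(n)$ cut queries in three rounds, with probability at least $1-n^{-2}$.
\end{theorem}

\begin{theorem}[Unweighted Minimum Cut with $2$ Rounds]\label{thm:simple}
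A minimum cut of an unweighted $n$-vertex graph can be found with $\tO(n)$ cut queries in two rounds, with probability at least $1-n^{-2}$.
\end{theorem}

The remaining lower bounds follow from known results. A non-adaptive algorithm gives a one-pass streaming algorithm with one counter per query, so Zelke's $\Omega(n^2)$-bit bound \cite{Zel11} implies that one round needs $\Omega(n^2/\log n)$ queries. The communication complexity of connectivity \cite{BFS86} implies that $\Omega(n/\log n)$ queries are needed with any number of rounds. Both bounds hold for unweighted graphs. Since $O(n^2)$ non-adaptive queries reveal the whole graph, the randomized query complexity is as follows.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccc}
 & $1$ round & $2$ rounds & $3$ or more rounds\\ \hline
unweighted & $\tT(n^2)$ & $\tT(n)$ & $\tT(n)$\\
weighted & $\tT(n^2)$ & $\tT(n^{3/2})$ & $\tT(n)$
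\end{tabular}
\end{center}

The proof of Theorem~\ref{thm:lower} also shows that a two-pass streaming algorithm for exact weighted minimum cut needs $\Omega(n^{3/2})$ bits of memory. This holds for insertion-only streams with parallel edges.

\subsection{Related Work}

\subparagraph*{Minimum cut with cut queries}
The closest work is \cite{KK25}. Its weighted algorithm follows \cite{MN20}: it builds a cut sparsifier and then searches monotone matrices recursively, and both stages trade rounds for queries. Our algorithms use neither stage. Connectivity can be decided with $\tO(n)$ non-adaptive queries \cite{ACK21}. Deterministic algorithms with unrestricted adaptivity were given in \cite{ASW25,Ken26} for unweighted graphs and in \cite{Lee26} for real weights.

\subparagraph*{Streaming and sketching}
In unweighted graphs, two passes and $\tO(n)$ space suffice for exact minimum cut \cite{RSW18,AD21}, and Theorem~\ref{thm:simple} follows the plan of \cite{RSW18}. In weighted graphs, \cite{MN20} uses $\tO(n)$ space and $O(\log n)$ passes. One pass suffices for weighted cut sparsifiers \cite{CKL22,LMW26} and for approximate minimum cuts \cite{LNSW26}, with space that depends on the range of the weights. Multi-pass lower bounds for the minimum $(s,t)$-cut problem appear in \cite{ACK19}.

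\subparagraph*{Structure of near-minimum cuts}
We use the fact that near-minimum cuts are arcs in a few circular orders of the vertices. A recent preprint \cite{NMC26} shows that four orders suffice. We need only a polylogarithmic bound, which we derive from Wolsey's analysis of Christofides' algorithm \cite{Wol80}.

\section{Technical Overview}

All three algorithms use their first round to locate the near-minimum cuts. In a weighted graph there can be $\Theta(n^2)$ of these, as in a heavy cycle with light chords, and their values can be arbitrarily close. The task is to rule out most of them without learning their values, so that the last round can query the rest.

Throughout, $\eps=1/100$ and $n$ is sufficiently large. ``With high probability'' means with probability $1-n^{-c}$, for any desired constant $c$. An algorithm that would exceed its query bound aborts.

\subsection{From Cuts to Intervals}

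Fix an ordering $v_1,\dots,v_n$ of $V$, and view it as a circle. An \emph{arc} is a nonempty proper subset of $V$ that is consecutive on the circle. An \emph{interval} is an arc that avoids $v_n$.

\begin{lemma}[Near-Minimum Cuts]\label{lem:orders}
With $\tO(n)$ non-adaptive cut queries, one can do the following with high probability. If $\lambda=0$, find a cut of value $0$. Otherwise, find
\begin{enumerate}
\item a family $\cN$ of cuts of value at most $1.05\lambda$ that includes a minimum cut, and
\item $O(\log^2n)$ orderings of $V$ such that every cut in $\cN$ has a side that is an interval in one of them.
\end{enumerate}
\end{lemma}

The proof, in Appendix~\ref{app:first}, combines known tools. We run Bor\r{u}vka's algorithm on incidence sketches, as in \cite{AGM12}, sampling edges roughly in proportion to their weights. A minimum cut then crosses only $O(\log n)$ edges of the resulting tree. This leaves $n^{O(\log n)}$ possible cuts, and one more sketch estimates all their values.

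It is convenient to group intervals by the location of their endpoints.

\begin{definition}[Box]
A \emph{box} is a pair $(R,C)$ of disjoint intervals, with $R$ preceding $C$. Its \emph{size} is $|R|+|C|$. Let $I$ be the set of vertices between $R$ and $C$. Write $R=\{r_1,\dots,r_a\}$ and $C=\{c_1,\dots,c_b\}$, numbering each from the end that faces the other. The \emph{intervals of the box} are
\[
  S(i,j):=R_{\le i}\cup I\cup C_{\le j}\qquad(1\le i\le a,\ 1\le j\le b),
\]
where $R_{\le i}=\{r_1,\dots,r_i\}$, and $R_{>i}$, $C_{\le j}$, $C_{>j}$ are defined similarly. Two of these intervals \emph{cross} if neither contains the other.
\end{definition}

Halving an interval of length $\ell$ recursively gives one box for each split. We call these its \emph{dyadic boxes}. They have $I=\emptyset$ and total size $O(\ell\log\ell)$, and every subinterval with at least two vertices belongs to one of them.

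\subsection{Weighted Minimum Cut in Two Rounds}\label{sec:two}

Given an ordering, split $v_1,\dots,v_{n-1}$ into \emph{blocks} of $t$ consecutive vertices, the last possibly shorter. The first-round queries must be chosen before the ordering is known. Even so, $\tO(t)$ queries per vertex reveal the weights inside each block, up to an error that is small compared with the weight leaving the block. The next lemma, proved in Appendix~\ref{app:first}, makes this precise.

\begin{lemma}[Residual Graph]\label{lem:residual}
There is a random set of $\tO(nt)$ non-adaptive cut queries with the following property. For every fixed ordering, with high probability one can compute from the answers a weight function $w_0$ with $0\le w_0\le w$, such that the \emph{residual weights} $w':=w-w_0$ and their cut function $\varphi$ satisfy the following.
\begin{enumerate}
\item For every block $Q$ and $u\in Q$, we have $w'(u,Q\setminus\{u\})\le\eps\,w'(u,V\setminus Q)$.
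\item For all disjoint arcs $B,T$, one can compute an estimate of $w'(B,T)$ with additive error at most $\eps\varphi(B)$.
\end{enumerate}
\end{lemma}

Adding $w_0(B,T)$ gives an estimate $\tilde w(B,T)$ of $w(B,T)$ with error at most $\eps\varphi(B)$. Taking $T=V\setminus B$ gives an estimate $\tilde\varphi(B)\in(1\pm\eps)\varphi(B)$. In particular, we know whether $\varphi(B)=0$.

We discard intervals by two rules, both applied to the full set of intervals. Fix a total order on the intervals for breaking ties.

\begin{description}
\item[Rule 1.] Discard $S$ if some $Y\in\{S,V\setminus S\}$ can be partitioned into two arcs $A,B$ such that
\[
  \tilde w(B,V\setminus Y)-\tilde w(B,A)>3\eps\tilde\varphi(B).
\]
\item[Rule 2.] Suppose $S,S'$ are crossing intervals of a box and $\varphi(S\setminus S')=\varphi(S'\setminus S)=0$. Discard the one with the larger cut value under $w_0$, or the later one in case of a tie.
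\end{description}

Rule~1 checks approximately that at least half of the boundary of $B$ goes to the rest of $Y$. The exact form of this condition underlies the notion of \emph{interest} in \cite{MN20}. An interval that is not discarded is a \emph{survivor}.

\begin{claim}\label{clm:safe}
Assume the conclusions of Lemma~\ref{lem:residual}. If some interval is a minimum cut, then the first such interval survives.
\end{claim}

\begin{proof}
Let $S$ be this interval. In the setting of Rule~1,
\[
  w(B,V\setminus Y)-w(B,A)=f(Y)-f(A)\le0 .
\]
The estimated difference is therefore at most $2\eps\varphi(B)\le3\eps\tilde\varphi(B)$. In the setting of Rule~2, no residual edge leaves $S\setminus S'$ or $S'\setminus S$, so $\varphi(S)=\varphi(S')$. The rule thus compares $f(S)$ with $f(S')$ exactly, and it keeps $S$.
\end{proof}

The main step is to bound the number of survivors.

\begin{lemma}[Few Survivors]\label{lem:count}
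Assume the conclusions of Lemma~\ref{lem:residual}. If each of $R$ and $C$ is contained in a block, then the box $(R,C)$ has at most $7(|R|+|C|)$ survivors.
\end{lemma}

We sketch the proof here and give it in Appendix~\ref{app:count}. By Rule~1, if two survivors cross, then little residual weight joins their intersection to the complement of their union. Mark the survivors in an $|R|\times|C|$ matrix, and repeatedly merge the two adjacent rows or columns that carry the least residual weight. Suppose two columns being merged are both marked in eight rows. We then find three crossing pairs, which together force the residual weight of the middle rows to be at most a fraction of itself. So that weight is zero, contradicting Rule~2. Each merge therefore loses at most seven marks.

\begin{algorithm}[htbp]
\caption{Weighted Minimum Cut in $2$ Rounds}\label{alg:two}
\begin{algorithmic}[1]
\Statex // Query round 1
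\State make the queries of Lemmas~\ref{lem:orders} and~\ref{lem:residual}, with independent randomness
\State if a cut of value $0$ is found, return it
\For{each ordering given by Lemma~\ref{lem:orders}}
  \State compute $w_0$ and the estimates of Lemma~\ref{lem:residual}, and apply Rules 1 and 2
\EndFor
\Statex // Query round 2
\State query every survivor of every ordering
\State \Return a survivor of least value, together with its value
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Run Algorithm~\ref{alg:two}. Its first round makes $\tO(nt)$ queries, and we may assume $\lambda>0$. The orderings are independent of the randomness in Lemma~\ref{lem:residual}, so with high probability that lemma holds for all of them. A minimum cut is an interval in one of the orderings. By Claim~\ref{clm:safe}, the second round queries a minimum cut.

Fix an ordering. An interval with at least two vertices belongs either to the box formed by two distinct blocks, or to a dyadic box of one block. These boxes have total size $O(n^2/t+n\log n)$. By Lemma~\ref{lem:count}, this also bounds the number of survivors, including the singletons. Summing over $O(\log^2n)$ orderings gives $\tO(n^2/t)$ queries.
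\end{proof}

\subsection{The Lower Bound for Two Rounds}

The hard graph is essentially a heavy cycle formed by two paths, and its minimum cut contains one edge of each path. Both edges are hidden from a first round of about $nk$ queries, where $k$ is a parameter.

On one path, each of about $n/k$ edges has a private gadget with $2k$ vertices and $k^2$ bits. On the other path, about $n$ edges share $k$ hub vertices. Sharing saves vertices, but it adds weight to every cut that separates the hubs. We compensate by making the hidden edge of the first path much lighter than the other edges of that path. After one round, about $n^2/k$ pairs of edges remain plausible, and light chords store an independent bit for each pair.

We formalize this as a game for three players. Let $k,m\ge1$ and $N=km$, and define
\[
  E_r=[N]\times[k],\qquad E_c=[m]\times[k]\times[k].
\]
Both sets have $Nk$ elements.

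\begin{definition}[Hidden Entry Problem]\label{def:game}
The inputs are as follows.
\begin{itemize}
\item Charlie holds bits $c(g',i,j)$ for $g'\in[k]$, $i\in[N]$ and $j\in[m]$.
\item Alice holds $X\in\{0,1\}^{E_r\cup E_c}$ and $M\in[m]^{E_r}$.
\item Bob holds a \emph{selection} $\sigma$, consisting of $g,h\in[k]$ and $(p_j,q_j)\in[k]^2$ for each $j\in[m]$. It selects the coordinates $e_i=(i,h)\in E_r$ and $e'_j=(j,p_j,q_j)\in E_c$. Bob also holds a bit $Y_e$ for every selected coordinate $e$.
\end{itemize}
It is promised that $X_{e_i}=Y_{e_i}=1$ for exactly one index $i=i^*$, that $X_{e'_j}=Y_{e'_j}=1$ for exactly one index $j=j^*$, and that $j^*=M_{e_{i^*}}$. The answer is $c(g,i^*,j^*)$.

In an \emph{$(s_1,s_2)$-protocol}, Charlie writes $s_1$ bits on a blackboard, then Alice writes $s_1$ bits, then Bob writes his whole input, and then Charlie writes $s_2$ bits. Finally, Alice announces an answer. The players share random bits.
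\end{definition}

Hiding a pointer as the intersection of two sets is an idea of \cite{ACK19}. The following two lemmas are proved in Appendix~\ref{app:lower}.

\begin{lemma}[Embedding]\label{lem:embed}
The three players can each construct, from their own input alone, a graph on a common set of at most $10N$ vertices with nonnegative integer weights $O(N^5)$, such that the following holds under the promise. The sum of the three graphs has a unique minimum cut, and the answer can be read from its value, and also from its vertex partition.
\end{lemma}

\begin{lemma}[Communication]\label{lem:comm}
If $s_1\le10^{-7}Nk$ and $s_2\le10^{-7}Nm$, then no $(s_1,s_2)$-protocol is correct with probability $2/3$ on every input that satisfies the promise.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k=\lceil t/20\rceil$ and $m=\lfloor n/(10k)\rfloor$, so that $n/20\le N\le n/10$. Bob pads the graph of Lemma~\ref{lem:embed} to $n$ vertices, attaching each new vertex by an edge heavier than the minimum cut.

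Suppose the algorithm makes at most $q_1$ and $q_2$ queries in its two rounds. The answer to a query is the sum of the three players' contributions, each of which has $O(\log n)$ bits. Charlie and Alice write their contributions for the first round, and Bob writes his input. Everyone now knows the second-round queries. Charlie writes his contributions for these, and Alice completes the simulation.

This is an $(O(q_1\log n),O(q_2\log n))$-protocol. Since $Nk=\Omega(nt)$ and $Nm=\Omega(n^2/t)$, the theorem follows from Lemma~\ref{lem:comm}. The bound on the total is the case $t=\sqrt n$.
\end{proof}

A two-pass streaming algorithm with $s$ bits of memory similarly gives an $(s,s)$-protocol. Stream Charlie's edges, then Alice's, then Bob's, and let the messages be memory states. Hence $s=\Omega(n^{3/2})$.

\subsection{Weighted Minimum Cut in Three Rounds}

With a third round, the second can make exact queries that depend on the ordering. These give a lower estimate of every cut value in a box. A minimum cut minimizes this estimate among the intervals of its own cardinality.

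\begin{lemma}\label{lem:box}
For a box $(R,C)$ with $I=\emptyset$, there are $O(|R|+|C|)$ non-adaptive queries whose answers determine a list of at most $2(|R|+|C|)$ intervals. If the box contains a minimum cut of $G$, then so does the list.
\end{lemma}

\begin{proof}
For $S=S(i,j)$, let $\alpha(S)=w(R_{\le i},C_{>j})$ and $\beta(S)=w(R_{>i},C_{\le j})$. Then
\begin{align*}
 f(S)&=w\bigl(R_{\le i},V\setminus(R_{\le i}\cup C)\bigr)+w\bigl(C_{\le j},V\setminus(C_{\le j}\cup R)\bigr)+\alpha(S)+\beta(S),\\
 \alpha(S)-\beta(S)&=w(R_{\le i},C)-w(R,C_{\le j}).
\end{align*}
Each of the four terms $w(\cdot,\cdot)$ in this display depends only on $i$ or only on $j$, and costs three queries by \eqref{eq:between} below. So $O(|R|+|C|)$ queries determine, for every interval $S$ of the box, the quantity
\[
  f^-(S):=f(S)-2\min\{\alpha(S),\beta(S)\},
\]
which is obtained from $f(S)$ by replacing $\alpha+\beta$ with $|\alpha-\beta|$. For each value of $i+j$, consider the minimizers of $f^-$, and list the one with smallest $i$ and the one with largest $i$.

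Let $S=S(i,j)$ be a minimum cut, and let $S'=S(i',j')\ne S$ satisfy $i'+j'=i+j$. Put $B=S\cap S'$ and $D=V\setminus(S\cup S')$. Counting edges gives
\[
  f(S)+f(S')=f(S\setminus S')+f(S'\setminus S)+2w(B,D)\ge2\lambda+2w(B,D).
\]
If $i'<i$, then $R_{\le i'}\subseteq B$ and $C_{>j'}\subseteq D$, so $\alpha(S')\le w(B,D)$. If $i'>i$, then similarly $\beta(S')\le w(B,D)$. In both cases
\[
  f^-(S')\ge f(S')-2w(B,D)\ge\lambda\ge f^-(S).
\]
Thus $S$ is a minimizer. If $f^-(S)<\lambda$, it is the only one, and it is listed. Otherwise $\alpha(S)=0$ or $\beta(S)=0$. For fixed $i+j$, the function $\alpha$ is nondecreasing in $i$ and $\beta$ is nonincreasing. Hence one of the two listed minimizers has $\min\{\alpha,\beta\}=0$, and for it $f=f^-=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
In the first round, apply Lemma~\ref{lem:orders}, stopping if it finds a cut of value $0$. In the second, apply Lemma~\ref{lem:box} to every dyadic box of $\{v_1,\dots,v_{n-1}\}$ in every ordering. In the third, query all listed intervals and all singletons, and return the best. Each of the last two rounds makes $O(n\log^3n)$ queries.
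\end{proof}

\subsection{Unweighted Minimum Cut in Two Rounds}

We use two known facts. First, in a simple graph, only $O(n)$ edges lie in cuts that have value at most $\lambda+0.05\,\delta(G)$ and at least two vertices on each side \cite[Lemma~2.6]{RSW18}. Second, a weighted graph with at most $n$ vertices and $O(n)$ edges can be recovered with $\tO(n)$ non-adaptive cut queries \cite[Corollary~2.3]{KK25}.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
In the first round, apply Lemma~\ref{lem:orders} and query all singletons. We may assume $\lambda>0$. Let $\cN'$ consist of the cuts in $\cN$ with at least two vertices on each side, and merge vertices that no cut in $\cN'$ separates. Since $\lambda\le\delta(G)$, the first fact shows that the merged graph has $O(n)$ edges. A cut query to this graph is a cut query to $G$, so the second round can recover it. We then know the value of every cut in $\cN$, and return the least.
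\end{proof}

\subsection{Open Questions}

\subparagraph*{Small weights}
The two-round complexity is $\tT(n)$ for unit weights, and $\tT(n^{3/2})$ once integer weights of order $n^5$ are allowed. We have not determined it for the weight bounds in between.

\subparagraph*{Logarithmic factors and running time}
We have not optimized the logarithmic factors. Do $O(n)$ queries suffice in a constant number of rounds? Also, our proof of Lemma~\ref{lem:orders} uses exhaustive search. This is free in the query model, but a fast implementation would be desirable.

\appendix

\section{Preliminaries}

\subsection{Cut Query Primitives}

Let $\partial S$ be the set of vertex pairs with exactly one endpoint in $S$. For disjoint sets $A,B$,
\begin{equation}\label{eq:between}
  2w(A,B)=f(A)+f(B)-f(A\cup B).
\end{equation}

Following \cite{AGM12}, orient all vertex pairs arbitrarily, and let $x^S\in\R^{\binom V2}$ be the \emph{incidence vector} of $S$. Its coordinate $e$ is $w(e)$ if $e$ leaves $S$, is $-w(e)$ if $e$ enters $S$, and is $0$ otherwise. Then $x^S=\sum_{v\in S}x^{\{v\}}$ and $\|x^S\|_1=f(S)$.

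\begin{claim}\label{clm:incidence}
For a $0/1$ matrix $\Phi$ with $d$ rows, $O(nd)$ non-adaptive cut queries determine $\Phi x^S$ for every $S\subseteq V$.
\end{claim}

\begin{proof}
Each entry of $\Phi x^{\{v\}}$ equals $w(v,T^+)-w(v,T^-)$, for sets $T^+,T^-$ that do not depend on $w$. Compute these entries by \eqref{eq:between}, and sum over $v\in S$.
\end{proof}

\subsection{Probability and Information}

We use the following Chernoff bound. If $Z$ is a sum of independent variables in $[0,a]$ and $\E Z\le\tau$, then
\[
  \Pr[\,|Z-\E Z|>\gamma\tau\,]\le2e^{-\gamma^2\tau/(3a)}\qquad(0<\gamma\le1).
\]
Entropy $H$ and mutual information $I$ are measured in bits. By Pinsker's inequality, the squared total variation distance between two distributions is at most their Kullback--Leibler divergence. If $\xi_1,\dots,\xi_d$ are independent given $Z$, and $\Pi$ is an $s$-bit string, then
\begin{equation}\label{eq:info}
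  \sum_iI(\xi_i;\Pi\mid Z)\le s .
\end{equation}

\section{A Sketch for Real Vectors}

The next lemma combines hashing \cite{CM05} with subsampling at geometric rates \cite{IW05}. We prove it because we need a $0/1$ matrix whose size does not depend on the range of the input. For a vector $z$, write $z(T)=\sum_{e\in T}z_e$, and let $|z|$ be its coordinatewise absolute value.

\begin{lemma}\label{lem:sketch}
For all integers $N,t\ge1$ and $0<\delta<1/2$, there are a random $0/1$ matrix $\Phi$, with $N$ columns and $t\cdot\polylog(N/\delta)$ rows, and a decoder with the following property. Fix $x\in\R^N$, a set $Q\subseteq[N]$ with $|Q|\le t$, and a set $T\subseteq[N]\setminus Q$. Let $\mu=|x|([N]\setminus Q)$. Given $\Phi x$ and $Q$, but not $T$, the decoder outputs a vector $\tilde x\ge0$ such that, with probability at least $1-\delta$:
\begin{enumerate}
\item[(a)] $|x_e|-\eps\mu/t\le\tilde x_e\le|x_e|$ for all $e\in Q$;
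\item[(b)] $\bigl|\tilde x(T)-|x|(T)\bigr|\le\eps\mu$;
\item[(c)] $\tilde x_e\le y_e$ for all $e\notin Q$, where $y\ge0$ is a random vector with $\E y_e\le3|x_e|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be an odd integer of order $\log(N/\delta)$, with a sufficiently large constant, and set
\[
  \gamma=10^{-4},\quad L=\lceil\log_2N\rceil,\quad\alpha=\gamma^2/h,\quad\eta=\gamma/(L+1),\quad b=\lceil30t/(\alpha\eta)\rceil .
\]
For each level $\ell=0,\dots,L$, let $U_\ell$ contain each coordinate with probability $2^{-\ell}$. Take $h$ random partitions of $U_\ell$, each placing every coordinate in one of $b$ buckets uniformly. All choices are independent. The rows of $\Phi$ are the indicators of the buckets. For $e\in U_\ell$, let $\hat x_{e,\ell}$ be the median of the sums of the $h$ level-$\ell$ buckets that contain $e$.

\emph{A crude estimate of $\mu$.}
Call a level-$0$ bucket \emph{clean} if it avoids $Q$, and let $\sigma$ be the largest absolute sum of a clean bucket. Clearly $\sigma\le\mu$. Suppose $\mu>0$, and let $e_0\notin Q$ maximize $|x_{e_0}|$. In one partition, fix the buckets of all other coordinates. If some clean bucket already has absolute sum at least $|x_{e_0}|/2$, it keeps this sum unless $e_0$ lands in it. Otherwise, $e_0$ creates such a bucket by landing in any clean bucket. Either way, such a bucket exists with probability at least $1-t/b\ge1/2$. Hence $\mu\le2N\sigma$ with probability at least $1-2^{-h}$.

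If $\sigma=0$, the decoder outputs $|\hat x_{e,0}|$ on $Q$ and $0$ elsewhere. When $\mu=0$ this is exact with probability $1-\delta$, because each $e\in Q$ is separated from the rest of $Q$ in most partitions. From now on assume $\mu>0$.

\emph{Decoding at a fixed scale $\tau\ge\mu$.}
Let $\tau_\ell=\alpha\tau2^{-\ell}$ and
\[
  Z_\ell=\sum_{e\in U_\ell\setminus Q}\min\{1,|x_e|/\tau_\ell\}.
\]
Since $\E Z_\ell\le1/\alpha$, we have $Z_\ell\le2/\alpha$ except with probability $e^{-\Omega(h)}$. Fix such a set $U_\ell$, a coordinate $e\in U_\ell$, and one of the partitions. Another element of $Q$ shares the bucket of $e$ with probability at most $t/b$. By Markov's inequality, the other coordinates in this bucket contribute at least $\eta/t$ to $Z_\ell$ with probability at most $2t/(\alpha\eta b)$. These two probabilities sum to at most $1/10$. If neither event occurs, then no term is truncated, and the bucket sum is within $\eta\tau_\ell/t$ of $x_e$. Taking medians,
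\begin{equation}\label{eq:median}
  |\hat x_{e,\ell}-x_e|\le\eta\tau_\ell/t\qquad\text{for all }\ell\text{ and all }e\in U_\ell,
\end{equation}
except with probability $N(L+1)e^{-\Omega(h)}$.

Write $z_+=\max\{z,0\}$. Define $g_0(z)=(z-\tau_0)_+$, and $g_\ell(z)=\min\{\tau_\ell,(z-\tau_\ell)_+\}$ for $\ell\ge1$. Each $g_\ell$ is nondecreasing and $1$-Lipschitz, and vanishes for $z\le\tau_\ell$. Moreover, $\sum_\ell g_\ell(z)=(z-\tau_L)_+$. For $e\in Q$, set $\tilde x^\tau_e=(|\hat x_{e,0}|-\eta\tau_0/t)_+$. For $e\notin Q$, set
\[
  \tilde x^\tau_e=\sum_{\ell:\,e\in U_\ell}2^\ell g_\ell\bigl(|\hat x_{e,\ell}|-\eta\tau_\ell\bigr),
  \qquad
  y^\tau_e=\sum_{\ell:\,e\in U_\ell}2^\ell g_\ell(|x_e|).
\]
By \eqref{eq:median}, we have $0\le|x_e|-\tilde x^\tau_e\le2\gamma\tau/t$ on $Q$, and $\tilde x^\tau\le y^\tau$ outside $Q$. At most $Z_\ell$ coordinates of $U_\ell\setminus Q$ exceed $\tau_\ell$ in absolute value, so
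\[
  \sum_{e\notin Q}(y^\tau_e-\tilde x^\tau_e)\le\sum_{\ell=0}^L2^\ell\cdot2\eta\tau_\ell\cdot Z_\ell\le4\gamma\tau .
\]
Next, $\E y^\tau_e=(|x_e|-\tau_L)_+$, so $\E y^\tau(T)$ is within $N\tau_L\le\gamma\tau$ of $|x|(T)$. The level-$0$ terms of $y^\tau(T)$ are deterministic. The other terms are independent, lie in $[0,\alpha\tau]$, and have total mean at most $\tau$. Thus $y^\tau(T)$ is within $\gamma\tau$ of its mean, except with probability $2e^{-h/3}$. Altogether,
\begin{equation}\label{eq:scale}
  \bigl|\tilde x^\tau(T)-|x|(T)\bigr|\le6\gamma\tau .
\end{equation}

\emph{Choosing the scale.}
By a union bound, with probability $1-\delta$ all the above holds for each of the $O(L+1)$ powers of two in $[\mu,4N\mu]$, both for $T$ and for the set $[N]\setminus Q$. The decoder starts with the power of two $\tau\in[2N\sigma,4N\sigma)$. It halves $\tau$ until $\tilde x^\tau([N]\setminus Q)>\tau/4$, and then outputs $\tilde x^\tau$.

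By \eqref{eq:scale}, it halves $\tau$ only if $\mu<\tau/2$, and it stops only if $\mu>\tau/8$. So it stops with $\tau\in[\mu,8\mu)$, which gives (a) and (b). For (c), let $y$ be the sum of $y^\tau$ over the three powers of two in $[\mu,8\mu)$.
\end{proof}

\section{The First Round}\label{app:first}

\subsection{Near-Minimum Cuts and Orderings}

\begin{proof}[Proof of Lemma~\ref{lem:orders}]
We apply Lemma~\ref{lem:sketch} to incidence vectors, with $t=1$, $Q=\emptyset$, and $T$ the set of all coordinates. By Claim~\ref{clm:incidence}, each sketch costs $n\cdot\polylog(n/\delta)$ queries. All sketches are independent, and all their queries are made in one round.

\emph{A tree with few edges in a minimum cut.}
Start with the partition of $V$ into singletons. Run up to $\lceil\log_2n\rceil$ phases, stopping when one part remains. Each phase uses a fresh sketch with $\delta$ a sufficiently small inverse polynomial in $n$. For each current part $P$, decode $x^P$ to obtain $\tilde x$. If $\tilde x=0$, report $P$ as a cut of value $0$. Otherwise pick a pair $e$ with probability $\tilde x_e/\|\tilde x\|_1$. At the end of the phase, merge parts along the picked pairs.

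The parts are independent of the current sketch, so with high probability every decoding succeeds. Then, by (b), $\tilde x=0$ exactly when $f(P)=0$. By (c), every picked pair is an edge of positive weight leaving its part. So the number of parts at least halves in each phase in which no cut is reported. If $\lambda=0$, the parts cannot all merge, and a cut of value $0$ is reported. If $\lambda>0$, the picked edges contain a spanning tree.

Assume $\lambda>0$, and fix a minimum cut $S^*$. By (b) and (c), the probability that the decoding for $P$ succeeds and its pick lies in $\partial S^*$ is at most
\[
  \frac{3\,w(\partial P\cap\partial S^*)}{0.99f(P)}\le\frac{3\,w(\partial P\cap\partial S^*)}{0.99\lambda}.
\]
An edge leaves at most two parts, so in each phase these probabilities sum to less than $7$. By Markov's inequality, with probability $1/2-o(1)$ the tree has at most $14\lceil\log_2n\rceil$ edges in $\partial S^*$.

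\emph{The family $\cN$.}
Build $O(\log n)$ such trees independently. Let $\cF$ consist of the cuts that cross at most $14\lceil\log_2n\rceil$ edges of some tree. With high probability $S^*\in\cF$. A cut is determined by the edges it crosses in a spanning tree, so $|\cF|\le n^{O(\log n)}$.

One more sketch, with $\delta=n^{-\Theta(\log n)}$, gives estimates $\tilde f(S)\in(1\pm\eps)f(S)$ for all $S\in\cF$ with high probability. It costs $\tO(n)$ queries. Let
\[
  \cN=\Bigl\{S\in\cF:\ \tilde f(S)\le\tfrac{1+\eps}{1-\eps}\min_{S'\in\cF}\tilde f(S')\Bigr\}.
\]
Then $S^*\in\cN$, and every member of $\cN$ has value at most $\bigl(\frac{1+\eps}{1-\eps}\bigr)^2\lambda\le1.05\lambda$.

\emph{The orderings.}
We follow the argument of \cite{Wol80}. The vector $2w/\lambda$ has weight at least $p$ across every partition of $V$ into $p\ge2$ parts. It therefore dominates a convex combination of spanning trees \cite{Tut61,NW61}. The vector $w/\lambda$ has weight at least $1$ across every cut. For every even set $J\subseteq V$, it therefore dominates a convex combination of edge sets whose odd-degree vertices are exactly $J$ \cite{EJ73}.

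Sample a tree from the first combination. Then add an edge set from the second, with $J$ the set of odd-degree vertices of the tree. The result is a connected Eulerian multigraph in which each edge $e$ has expected multiplicity at most $3w(e)/\lambda$. Order the vertices by their first appearance on an Euler tour.

Deleting entries from a cyclic sequence cannot increase the number of times it switches between $S$ and $V\setminus S$. So for $S\in\cN$, the resulting circular order switches at most $3.15$ times in expectation. The number of switches is even and at least $2$. Hence it equals $2$ with probability at least $0.4$, and in that case one side of the cut is an interval.

By averaging, for every subfamily of $\cN$ there is an ordering that handles at least a $0.4$ fraction of it. Such an ordering can be found by exhaustive search, without queries. Repeating this greedily handles all of $\cN$ with $O(1+\log|\cN|)=O(\log^2n)$ orderings.
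\end{proof}

\subsection{The Residual Graph}

\begin{proof}[Proof of Lemma~\ref{lem:residual}]
Take $\delta$ to be a sufficiently small inverse polynomial in $n$. For each vertex $u$, sketch the vector $(w(u,v))_{v\ne u}$ using Lemma~\ref{lem:sketch} with parameter $t$. By \eqref{eq:between}, this costs $\tO(nt)$ queries in total. Independently, take one sketch $\Phi$ of the incidence vectors, with parameter $1$.

Fix an ordering. For $u$ in a block $Q$, decode the sketch of $u$ with the set $Q\setminus\{u\}$, obtaining $\tilde x^u$. Let $w_0(u,v)=\max\{\tilde x^u_v,\tilde x^v_u\}$ if $u$ and $v$ share a block, and let $w_0(u,v)=0$ otherwise. By Lemma~\ref{lem:sketch}(a), for distinct $u,v\in Q$,
\[
  0\le w'(u,v)\le\frac\eps t\,w(u,V\setminus Q)=\frac\eps t\,w'(u,V\setminus Q).
\]
Summing over $v$ proves the first item.

For an arc $B$, we know $\Phi x^B$, and we know the incidence vector of $B$ under $w_0$. By linearity we obtain the sketch of its incidence vector under $w'$. This vector is independent of $\Phi$ and has $\ell_1$-norm $\varphi(B)$. Apply Lemma~\ref{lem:sketch}(b), with empty exceptional set, to the coordinates between $B$ and $T$. A union bound over the $O(n^4)$ pairs of arcs proves the second item.
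\end{proof}

\section{Counting the Survivors}\label{app:count}

In this section we prove Lemma~\ref{lem:count}. Let $\mu(u)=w'(u,V\setminus R)$ for $u\in R$, and $\mu(u)=w'(u,V\setminus C)$ for $u\in C$. Extend $\mu$ additively to sets. Each of $R$ and $C$ lies in a block, so Lemma~\ref{lem:residual} gives
\begin{equation}\label{eq:local}
  w'(u,R\setminus\{u\})\le\eps\mu(u)\quad(u\in R),
  \qquad
  w'(u,C\setminus\{u\})\le\eps\mu(u)\quad(u\in C).
\end{equation}
In particular, the residual edges touching a set $U\subseteq R\cup C$ have total weight at most $(1+\eps)\mu(U)$.

\begin{claim}\label{clm:cross}
Let $S,S'$ be crossing survivors of the box. Put $B=S\cap S'$, $D=V\setminus(S\cup S')$ and $X=S\triangle S'$. Then
\[
  w'(B,D)\le\tfrac1{15}\min\{w'(B,X),\,w'(D,X)\}.
\]
\end{claim}

\begin{proof}
The sets $A=S\setminus S'$, $A'=S'\setminus S$, $B$ and $D$ are all arcs. Rule~1 discards neither $S=A\cup B$ nor $S'=A'\cup B$. Allowing for the estimation errors, and using $2\eps+3\eps(1+\eps)\le6\eps$, we get
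\begin{align*}
  w(B,D)+w(B,A')-w(B,A)&\le6\eps\varphi(B),\\
  w(B,D)+w(B,A)-w(B,A')&\le6\eps\varphi(B).
\end{align*}
Averaging these inequalities gives
\[
  w'(B,D)\le w(B,D)\le6\eps\varphi(B)=6\eps\bigl(w'(B,D)+w'(B,X)\bigr).
\]
Since $6\eps/(1-6\eps)<1/15$, this proves the first bound. The second follows in the same way from the complements $V\setminus S=A'\cup D$ and $V\setminus S'=A\cup D$.
\end{proof}

The merging process below resembles those used for matrices with an excluded pattern \cite{MT04,GM14}. Here the residual weights dictate the order of the merges.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Mark the position $(i,j)\in[a]\times[b]$ if $S(i,j)$ survives. We maintain partitions of the rows and of the columns into classes of consecutive indices, starting with singletons. A \emph{cell} is the product of a row class and a column class, and it is \emph{occupied} if it contains a mark.

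The \emph{span} of a range of rows $[i,i']$ is the vertex set $\{r_{i+1},\dots,r_{i'}\}$, and its \emph{mass} is the value of $\mu$ on its span. Define the same notions for columns. At each step, among all pairs of adjacent row classes and all pairs of adjacent column classes, merge a pair whose union has least mass. After $a+b-2$ steps one cell remains. It therefore suffices to show that each step reduces the number of occupied cells by at most $7$.

By symmetry, consider a step that merges column classes $J<J'$. Let $Z\subseteq C$ be the span of $J\cup J'$, and let $\kappa=\mu(Z)$. Suppose that there are eight row classes $P_1<\dots<P_8$ whose cells with $J$ and with $J'$ are all occupied. Choose three pairs of marks, from the cells
\[
  (P_1\times J',\ P_2\times J),\qquad(P_4\times J',\ P_5\times J),\qquad(P_7\times J',\ P_8\times J).
\]
Each pair consists of two crossing survivors. For $k=1,2,3$, let $B_k,D_k,X_k$ be the sets of Claim~\ref{clm:cross} for the $k$-th pair, and put $\theta_k=w'(B_k,D_k)$. Let $A_k=X_k\cap R$, so that $X_k\subseteq A_k\cup Z$.

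Let $M$ be the part of $R$ strictly between $A_1$ and $A_3$, and let $\nu=\mu(M)$. Then $M$ contains $A_2$. It also contains the spans of $[\min P_3,\max P_4]$ and $[\min P_5,\max P_6]$, which are disjoint. Each of these ranges includes two adjacent row classes, so it has mass at least $\kappa$ by the choice of the merge. Hence
\[
  \kappa\le\nu/2 .
\]

The set $V\setminus Z$ is partitioned into $B:=B_1\setminus Z$, $A_1$, $M$, $A_3$ and $D:=D_3\setminus Z$. From the positions of the three pairs,
\begin{equation}\label{eq:theta}
  \theta_1\ge w'(B,\,M\cup A_3),\qquad
  \theta_2\ge w'(A_1,A_3),\qquad
  \theta_3\ge w'(A_1\cup M,\,D).
\end{equation}

We bound these three quantities from above using Claim~\ref{clm:cross}. First, $X_2\subseteq M\cup Z$, so
\[
  \theta_2\le\tfrac1{15}(1+\eps)(\nu+\kappa)\le0.11\nu .
\]
Next, an edge between $D_1$ and $X_1$ either touches $Z$ or joins $A_1$ to $M\cup A_3\cup D$. By \eqref{eq:local} applied to the vertices of $M$, we have $w'(A_1,M)\le\eps\nu$. Together with \eqref{eq:theta}, this gives
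\[
  15\theta_1\le w'(D_1,X_1)\le(1+\eps)\kappa+\eps\nu+\theta_2+\theta_3\le\nu+\theta_3 .
\]
Similarly, an edge between $B_3$ and $X_3$ either touches $Z$ or joins $A_3$ to $M\cup A_1\cup B$, so
\[
  15\theta_3\le w'(B_3,X_3)\le(1+\eps)\kappa+\eps\nu+\theta_2+\theta_1\le\nu+\theta_1 .
\]
Adding the last two inequalities yields $\theta_1+\theta_3\le\nu/7$.

Every edge from $M$ to $V\setminus R$ ends in $B$, $D$ or $Z$. By \eqref{eq:theta},
\[
  \nu\le\theta_1+\theta_3+\kappa\le\nu/7+\nu/2 .
\]
Thus $\nu=\kappa=0$, and no residual edge touches $X_2$. But then Rule~2 discards one member of the second pair, a contradiction.
\end{proof}

\section{Proofs for the Lower Bound}\label{app:lower}

\subsection{The Hard Graph}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Set
\[
  A=100N^2,\qquad A'=10^4N^4,\qquad\Lambda=10NA',\qquad D=2k(m+1)\le4N .
\]
The vertices are:
\begin{itemize}
\item a \emph{row path} $u_0,\dots,u_{2N}$ and a \emph{column path} $z_0,\dots,z_m$;
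\item \emph{hubs} $x_1,\dots,x_k$;
\item for each $j\in[m]$, a \emph{gadget} with vertices $a_{j,p}$ and $b_{j,q}$, for $p,q\in[k]$;
\item vertices $y_{g',l}$, for $g'\in[k]$ and $0\le l\le m$.
\end{itemize}
Their number is $5N+m+2k+2\le10N$. For $\rho\in[2N]$, write $i(\rho)=\lceil\rho/2\rceil$.

\emph{Charlie's edges.}
Put $c(g',i,0)=c(g',i,m+1)=0$. For all $g',i,l$, let $\Delta=c(g',i,l+1)-c(g',i,l)$. Charlie joins $y_{g',l}$ to $u_{2i-1}$ with weight $2+\Delta$, and to $u_{2i}$ with weight $2-\Delta$. By telescoping, each of $u_1,\dots,u_{2N}$ has weighted degree $D$ in his graph. His total weight is $2ND\le8N^2$.

\emph{Alice's edges.}
For $h'\in[k]$ and $\rho\in[2N]$, let
\[
  \psi_{h'}(\rho)=A\bigl(1-X_{(i(\rho),h')}\bigr)+4M_{(i(\rho),h')}\cdot\ind{\rho\text{ is even}} .
\]
This is a multiple of $4$ in $[0,2A]$. For $1\le\rho<2N$, Alice joins $u_\rho$ to each hub $x_{h'}$ with weight
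\[
  \omega_{\rho,h'}=A+\tfrac12\bigl(\psi_{h'}(\rho)-\psi_{h'}(\rho+1)\bigr)\in[0,2A].
\]
She also joins $u_\rho$ to $z_0$ with weight $\sum_{h'}\omega_{\rho,h'}$, and to $z_m$ with weight $2A$. We call all these the \emph{hub edges}. Their weights are even and sum to at most $12NkA\le1200N^4$.

In gadget $j$, she joins $a_{j,p}$ to $b_{j,q}$ with weight $A'X_{(j,p,q)}/2$. She then joins each vertex of this gadget to $z_j$, with the weight that makes its degree in her graph exactly $kA'/2$.

\emph{Bob's edges.}
To \emph{glue} two vertices is to join them with weight $10\Lambda$. Bob glues
\begin{itemize}
\item $u_0$ and $x_h$ to $z_0$;
\item $u_{2N}$, all other hubs, and all $y_{g',l}$ with $g'\ne g$ to $z_m$;
\item $y_{g,l}$ to $z_l$, for each $l$;
\item $a_{j,p_j}$ and $b_{j,q_j}$ to $z_{j-1}$, and the rest of gadget $j$ to $z_j$, for each $j$.
\end{itemize}
He gives the column edge $z_{j-1}z_j$ the weight $\Lambda+A'(2-k-Y_{e'_j})$. He gives the row edge $u_{\rho-1}u_\rho$ the weight
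\[
  \Lambda+A'/2+A\bigl(1-Y_{e_{i(\rho)}}\bigr)+(D-1)\cdot\ind{\rho\text{ is odd}} .
\]
All weights are nonnegative integers of order at most $N^5$.

\emph{The minimum cut uses column edge $j^*$.}
Contract the glued pairs. The two paths become a cycle through all remaining vertices. The edges of gadget $j$ that are not contracted run parallel to column edge $j$, and have total weight $kA'-A'X_{e'_j}$. Including them, column edge $j$ has weight
\[
  \Lambda+A'\bigl(2-X_{e'_j}-Y_{e'_j}\bigr).
\]
This equals $\Lambda$ for $j=j^*$, and is at least $\Lambda+A'$ otherwise.

Consider a cut that crosses the cycle exactly in column edge $j^*$ and one row edge. Its value is at most
\[
  2\Lambda+A'/2+A+D+8N^2+1200N^4<2\Lambda+A' .
\]
Any other two cycle edges have total weight at least $2\Lambda+A'$. So do any four cycle edges, and so does a single glue edge. Hence every minimum cut of the original graph has the form just considered.

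\emph{The row edge.}
Let $F(\rho)$ be the value of this cut when the row edge is $u_{\rho-1}u_\rho$. Passing from $\rho$ to $\rho+1$ moves $u_\rho$ to the side of $z_0$. This changes the contribution of the hub edges by
\[
  \Bigl(2A+\sum_{h'\ne h}\omega_{\rho,h'}\Bigr)-\Bigl(\omega_{\rho,h}+\sum_{h'}\omega_{\rho,h'}\Bigr)
  =\psi_h(\rho+1)-\psi_h(\rho).
\]
Let $\chi(\rho)\in[0,8N^2]$ be Charlie's contribution. Then, with $i=i(\rho)$ and an even integer $K$ that does not depend on $\rho$,
\[
  F(\rho)=K+A(2-X_{e_i}-Y_{e_i})+4M_{e_i}\ind{\rho\text{ is even}}+(D-1)\ind{\rho\text{ is odd}}+\chi(\rho).
\]
This is at least $K+A$ if $i\ne i^*$, and at most $K+16N^2$ if $i=i^*$. So the minimum is attained at $\rho\in\{2i^*-1,2i^*\}$.

Among the vertices $y_{g',l}$, those on the side of $z_0$ are $y_{g,0},\dots,y_{g,j^*-1}$. Charlie's weight to them is $2j^*+c(g,i,j^*)$ from $u_{2i-1}$, and $2j^*-c(g,i,j^*)$ from $u_{2i}$. For odd $\rho$, each pair $u_{2i-1},u_{2i}$ lies on one side of the cut, so $\chi(\rho)$ is even and $F(\rho)$ is odd. Finally, write $c^*=c(g,i^*,j^*)$. Since $M_{e_{i^*}}=j^*$,
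\[
  F(2i^*)-F(2i^*-1)=4j^*-(D-1)+\bigl(D-2(2j^*+c^*)\bigr)=1-2c^* .
\]
The minimum cut is therefore unique. If $c^*=0$, then its value and its index $\rho$ are both odd. If $c^*=1$, both are even. The index $\rho$ is the number of row-path vertices on the side of $z_0$, so the vertex partition determines it.
\end{proof}

\subsection{The Hidden Entry Problem}

The proof conditions on an auxiliary vector that makes the coordinates independent, as in information-theoretic lower bounds for disjointness \cite{BJKS04}.

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
\emph{The distribution.}
Choose $c$, $M$, $\sigma$, $i^*\in[N]$ and $Z\in\{0,1\}^{E_r\cup E_c}$ uniformly and independently. For each $e$, let $X_e=0$ if $Z_e=1$, and otherwise let $X_e$ be a fresh uniform bit. Put $j^*=M_{e_{i^*}}$. To obtain $Y$, set the coordinates $e_{i^*}$ and $e'_{j^*}$ of $Z$ to $1$, and restrict the result to the selected coordinates.

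All expectations below refer to this \emph{base distribution}. The \emph{hard distribution} is obtained by conditioning on $X_{e_{i^*}}=X_{e'_{j^*}}=1$. This event has probability $1/16$, and it implies the promise. It suffices to bound the success probability of a deterministic protocol on the hard distribution.

Let $\Gamma$ be Charlie's first message and $\Pi$ be Alice's message. Before Charlie's second message, the blackboard is $U=(\Gamma,\Pi,\sigma,Y)$. Define
\[
  \eta=\sqrt{\frac{s_1}{Nk}},\qquad\eta'=\sqrt{\frac{s_1/k+s_2}{Nm}} .
\]

\emph{Charlie's messages.}
Fix a blackboard $u$ whose first message is $\gamma$ and whose selection includes $g$. Draw $c$ uniformly subject to $\Gamma=\gamma$, and let $\Gamma'$ be the second message that Charlie writes on seeing $u$. Let $\frac12+\beta(u,i,j)$ be the best probability of guessing $c(g,i,j)$ from $\Gamma'$.

Under the hard distribution, $c$ is independent of the other inputs, and it affects $U$ only through $\Gamma$. The protocol therefore succeeds with probability at most
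\begin{equation}\label{eq:success}
  \tfrac12+16\,\E\,\beta(U,i^*,j^*).
\end{equation}
By Pinsker's inequality and subadditivity of entropy, every $u$ satisfies
\[
  \sum_{i,j}\beta(u,i,j)^2
  \le\sum_{i,j}\bigl(1-H(c(g,i,j)\mid\Gamma',\Gamma=\gamma)\bigr)
  \le Nm-H(c(g,\cdot,\cdot)\mid\Gamma=\gamma)+s_2 .
\]
Average the right-hand side over $\Gamma$ and an independent uniform $g$. By \eqref{eq:info}, the result is at most $s_1/k+s_2$.

Let $U^0=(\Gamma,\Pi,\sigma,Z|_\sigma)$, where $Z|_\sigma$ is the restriction of the unmodified vector $Z$ to the selected coordinates. Let $j^\circ\in[m]$ be uniform and independent of everything else. The pair $(i^*,j^\circ)$ is uniform and independent of $U^0$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:null}
  \E\,\beta(U^0,i^*,j^\circ)\le\eta' .
\end{equation}
It remains to pass from $(U,i^*,j^*)$ to $(U^0,i^*,j^\circ)$.

\emph{Replacing $j^*$.}
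By \eqref{eq:info}, $\sum_{e\in E_r}I(M_e;\Pi\mid\Gamma,Z)\le s_1$. The pair $(\sigma,i^*)$ is independent of $(\Gamma,\Pi,Z,M)$, and $e_{i^*}$ is uniform in $E_r$. By Pinsker's inequality, the tuples
\[
  (\Gamma,\Pi,Z,\sigma,i^*,j^*)\qquad\text{and}\qquad(\Gamma,\Pi,Z,\sigma,i^*,j^\circ)
\]
are within total variation distance $\eta$. The blackboard $U$ is a function of the first tuple. Let $U^\circ$ be the same function of the second. Then
\begin{equation}\label{eq:replace}
  \E\,\beta(U,i^*,j^*)\le\E\,\beta(U^\circ,i^*,j^\circ)+\eta .
\end{equation}

\emph{Undoing the two changes to $Z$.}
Fix a coordinate $e$. Let $Z^{+e}$ be $Z$ with this coordinate set to $1$, and let $\eta_e=\sqrt{I(X_e;\Pi\mid\Gamma,Z)}$. We claim that every function $\Psi$ with values in $[0,1]$ satisfies
\begin{equation}\label{eq:smooth}
  \E\,\Psi(\Gamma,\Pi,Z^{+e})\le2\,\E\,\Psi(\Gamma,\Pi,Z)+\eta_e .
\end{equation}

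Let $Z_{-e}$ denote the other coordinates of $Z$. Let $P_b$ be the law of $(\Gamma,\Pi,Z_{-e})$ given $X_e=b$, and let $d$ be the total variation distance between $P_0$ and $P_1$. Given $X_e$, this triple is independent of $Z_e$. So its law given $Z_e=1$ is $P_0$, while its unconditional law is $\frac34P_0+\frac14P_1$. Hence
\[
  \E\,\Psi(\Gamma,\Pi,Z^{+e})
  \le\E[\Psi(\Gamma,\Pi,Z)\mid Z_e=1]+d/4
  \le2\,\E\,\Psi(\Gamma,\Pi,Z)+d/4 .
\]
Given $Z_e=0$, the bit $X_e$ is uniform and independent of $(\Gamma,Z_{-e})$. By Pinsker's inequality,
\[
  \eta_e^2=\tfrac12\,I(X_e;\Gamma,\Pi,Z_{-e}\mid Z_e=0)\ge\tfrac12(d/2)^2 .
\]
Thus $d/4\le\eta_e$, which proves \eqref{eq:smooth}.

The bits $X_e$ are independent given $(\Gamma,Z)$, so \eqref{eq:info} gives $\sum_e\eta_e^2\le s_1$. The average of $\eta_e$ over $E_r$ is therefore at most $\eta$, and the same holds over $E_c$.

Now fix $(\sigma,i^*,j^\circ)$, which is independent of $(\Gamma,\Pi,Z)$. Apply \eqref{eq:smooth} first to $e_{i^*}$ and then to $e'_{j^\circ}$. These coordinates are uniform in $E_r$ and $E_c$ respectively, so averaging gives
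\[
  \E\,\beta(U^\circ,i^*,j^\circ)\le4\,\E\,\beta(U^0,i^*,j^\circ)+3\eta .
\]
Combining this with \eqref{eq:success}, \eqref{eq:null} and \eqref{eq:replace}, the success probability is at most $\frac12+64(\eta+\eta')$. The hypotheses give $\eta<4\cdot10^{-4}$ and $\eta'<5\cdot10^{-4}$, so this is less than $2/3$.
\end{proof}

\end{document}
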